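# Sharp decay-error estimates for mildly degenerate Kirchhoff equations with constant or weak dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the Kirchhoff equation $\varepsilon u''+(1+t)^{-p}u'+|A^{1/2}u|^{2\gamma}Au=0$ with its parabolic limit. Ghisi and Gobbino proved decay-error estimates for $p=0$ and $\gamma\ge1$, under spectral assumptions on the data. We prove such estimates for all $\gamma>0$ and $p\in[0,1]$, together with matching pointwise lower bounds. In particular, their logarithmic factor is necessary for every datum for which it appears. This answers Open Problems 1, 3 and 4 of their paper. We also prove a relative error estimate without spectral assumptions, and global existence for noncoercive operators in the whole parameter range.

## 1. Introduction and results

Let $A$ be a nonnegative self-adjoint operator on a real Hilbert space $H$. Let $\gamma>0$ and $0\le p\le1$. We compare the solutions of

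$$\varepsilon u_\varepsilon''+(1+t)^{-p}u_\varepsilon'+|A^{1/2}u_\varepsilon|^{2\gamma}Au_\varepsilon=0,\qquad u_\varepsilon(0)=u_0,\quad u_\varepsilon'(0)=u_1,\tag{1.1}$$

$$(1+t)^{-p}u'+|A^{1/2}u|^{2\gamma}Au=0,\qquad u(0)=u_0.\tag{1.2}$$

We always assume $(u_0,u_1)\in D(A)\times D(A^{1/2})$ and $A^{1/2}u_0\ne0$. The restriction $p\le 1$ is natural, since for $p>1$ nonzero solutions of (1.1) do not decay [3, Theorem 2.3].

Set
$$\kappa=\frac{1+p}{2\gamma},\qquad \eta(t)=\varepsilon(1+t)^p,\qquad \chi(t)=\exp\Big(-\int_0^t\frac{ds}{\eta(s)}\Big),$$
$$f=|A^{1/2}u|,\qquad a=(1+t)^pf^{2\gamma},\qquad S(t)=\int_0^ta(s)\,ds.$$
Define $f_\varepsilon,a_\varepsilon,S_\varepsilon$ in the same way from $u_\varepsilon$. The equations become
$$\eta u_\varepsilon''+u_\varepsilon'+a_\varepsilon Au_\varepsilon=0,\qquad u'+aAu=0.$$
The error, and the error corrected for the initial layer, are
$$\rho_\varepsilon=u_\varepsilon-u,\qquad r_\varepsilon=\rho_\varepsilon-w_0\int_0^t\chi(s)\,ds,\qquad\text{where } w_0=u_1-u'(0).$$

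**Conventions.** All statements are for sufficiently small $\varepsilon\in(0,1]$. The smallness threshold and the constants in $C$, $O(\cdot)$, $\lesssim$, $\asymp$ may depend on $A,\gamma,p$, the data, and parameters declared fixed. They never depend on $\varepsilon$, on time, or on the spectral variable.

For $j\in\{\frac12,1\}$ we use the regularity condition
$$(u_0,u_1)\in D(A^{j+1})\times D(A^j).\tag{$R_j$}$$
Let $H_J$ be the spectral subspace of $A$ for a Borel set $J$. We call the data *coercive* if $u_0,u_1\in H_{[\lambda_0,\infty)}$ for some $\lambda_0>0$. For $\delta>0$ we consider the following condition.

**Condition $(H_\delta)$.** There are $\nu>0$ and a unit vector $e_0$ with $Ae_0=\nu e_0$ such that
$$u_0=\alpha e_0+v_0,\qquad u_1=\beta e_0+v_1,$$
where $\alpha>0$, $\beta\in\mathbb R$, $v_0,v_1\in e_0^\perp\cap H_{[\delta\nu,\infty)}$, and $v_0\in H_{(\nu,\infty)}$.

### Previous results

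To my knowledge, decay-error estimates for (1.1) were known only for $p=0$ and $\gamma\ge1$, and only under $(H_\delta)$.

* For $\delta>1$, Ghisi and Gobbino [1, Theorem 2.5] proved
$$|A^j\rho_\varepsilon|\lesssim\varepsilon(1+t)^{-\min\{\delta,\,2\gamma+1\}/(2\gamma)}$$
under $(R_j)$, with an additional factor $\log(e+t)$ if $\delta\ge2\gamma+1$. They also estimated $r_\varepsilon'$. They asked whether the logarithm is needed, and whether the theory extends to $\gamma<1$ and to $0<p\le1$ (Open Problems 1, 3 and 4).
* In [2] they obtained the rate $\varepsilon(1+t)^{-\delta/(2\gamma)}$ for $\delta\le1$. They proved it optimal by bounding $\sup_t(1+t)^{\delta/(2\gamma)}|\rho_\varepsilon(t)|$ from below for eigenvector data.

For $\gamma\ge1$, Ghisi [4] proved the time-independent bound $|A^{1/2}\rho_\varepsilon|\lesssim\varepsilon$ if $A$ is coercive or $p\le(\gamma^2+1)/(\gamma^2+2\gamma-1)$. In the remaining cases her bound is $\sqrt\varepsilon$. The leading asymptotics of $u_\varepsilon$ itself, for $p=0$, are in [5].

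Global existence was known for coercive $A$ [3]. For noncoercive $A$ it was known when $\gamma\ge1$ [4] or $p\le\gamma/(\gamma+2)$ [3].

### New results

Define
$$\delta_*=1+\frac{1-p}{\kappa},\qquad \bar\delta=\min\{\delta,\delta_*\},$$
$$\sigma(t)=\begin{cases}(1+t)^{-\kappa\bar\delta}\log(e+t)&\text{if }p=0\text{ and }\delta\ge\delta_*,\\ (1+t)^{-\kappa\bar\delta}&\text{otherwise,}\end{cases}$$
$$B(t)=1+\int_0^t(1+s)^{2p-1}ds,\qquad \ell(t)=\frac{B(t)}{(1+t)^{1+p}}.$$

**Theorem 1 (sharp estimates).** *Let $\gamma>0$, $p\in[0,1]$, $\delta>0$ and $j\in\{\frac12,1\}$. Assume $(R_j)$ and $(H_\delta)$.*

**(i) Upper bounds.** *For all $t\ge0$,*
$$|\rho_\varepsilon(t)|+|A^j\rho_\varepsilon(t)|\lesssim\min\{\varepsilon\sigma(t),(1+t)^{-\kappa}\}.\tag{1.3}$$
*For each fixed $m>2\kappa\bar\delta$,*
$$\begin{aligned}&\varepsilon(1+t)^{1+p}|A^{j-1/2}r_\varepsilon'(t)|^2\\&\quad+\int_0^t\Big(\frac{1+s}{1+t}\Big)^m\Big((1+s)|A^{j-1/2}r_\varepsilon'(s)|^2+\frac{|A^j\rho_\varepsilon(s)|^2}{1+s}\Big)ds\lesssim\varepsilon^2\sigma(t)^2.\end{aligned}\tag{1.4}$$
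*If $j=1$, then also $(1+t)|r_\varepsilon'(t)|\lesssim\varepsilon\sigma(t)$.*

**(ii) Exact asymptotics.** *If $\delta\ge\delta_*$, then*
$$\frac{\langle\rho_\varepsilon(t),e_0\rangle}{\langle u(t),e_0\rangle}=-\varepsilon\,\ell(t)\big(\kappa(\kappa+1)+\mathcal R(\varepsilon,t)\big).\tag{1.5}$$
*Here $|\mathcal R|\le\varphi(t)$ if $p<1$, and $|\mathcal R|\le\varphi(t)+C\varepsilon$ if $p=1$. The function $\varphi$ is independent of $\varepsilon$ and tends to $0$ as $t\to\infty$.*

**(iii) Lower bounds.** *Assume one of the following.*

* *$\delta\ge\delta_*$.*
* *$\delta<\delta_*$, and there is a unit vector $e_1\perp e_0$ with $Ae_1=\delta\nu e_1$ and $\langle u_1-\zeta u_0,e_1\rangle\ne0$. Here $\zeta=0$ if $\delta\le1$, and*
$$\zeta=\frac{\delta\beta}{\alpha}+\delta(\delta-1)\nu^2\int_0^\infty(1+s)^pa(s)^2ds\qquad\text{if }1<\delta<\delta_*.$$

*Then there is $T$, independent of $\varepsilon$, such that*
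$$|\rho_\varepsilon(t)|\asymp\min\{\varepsilon\sigma(t),(1+t)^{-\kappa}\}\qquad\text{for all }t\ge T.$$

For $p=0$ we have $\delta_*=2\gamma+1$. Thus part (i) contains all the estimates of [1, Theorem 2.5] and the upper bounds of [2], with the same regularity (take $m=2\bar\delta/\gamma$). For $p=0$ and $\delta\ge2\gamma+1$, part (ii) gives, for every small fixed $\varepsilon$,
$$\lim_{t\to\infty}\frac{t}{\log t}\,\frac{\langle\rho_\varepsilon(t),e_0\rangle}{\langle u(t),e_0\rangle}=-\frac{2\gamma+1}{4\gamma^2}\,\varepsilon.$$
So the logarithm in [1] cannot be removed for any such datum.

If $A$ is positive with compact resolvent, every admissible datum satisfies $(H_\delta)$ for some $\delta$. Take the largest such $\delta$, or $\delta=\delta_*$ if $v_0=v_1=0$. Then (iii) applies unless $1<\delta<\delta_*$ and $u_1-\zeta u_0$ is orthogonal to $\ker(A-\delta\nu)$. We claim no lower bound in that exceptional case.

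The second theorem needs no spectral assumption. Put $L(t)=1$ if $p<1$, put $L(t)=1+\log(1+t)$ if $p=1$, and define
$$\Lambda(t)=L(t)+\max_{0\le s\le t}\frac{|A^{1/2}e^{-S(s)A}u_1|}{|A^{1/2}e^{-S(s)A}u_0|}.$$

**Theorem 2 (arbitrary spectrum).** *Let $\gamma>0$, $p\in[0,1]$, $j\in\{\frac12,1\}$, and assume $(R_j)$. There is $\theta>0$ such that*
$$|A^j\rho_\varepsilon(t)|\lesssim\varepsilon\Lambda(t)\,|A^{1/2}u(t)|\tag{1.6}$$
*whenever $\varepsilon\Lambda(t)\le\theta$. For coercive data, (1.6) holds for all $t\ge0$. In all cases, $|A^{1/2}\rho_\varepsilon(t)|\lesssim\varepsilon$ for all $t\ge0$.*

**Example.** Let $A=-\Delta$ on $L^2(\mathbb R^n)$ and $p<1$. Let $u_0\in H^3\cap L^1$ and $u_1\in H^1\cap L^1$, with $\int u_0\ne0$. Plancherel's theorem gives
$$|A^{1/2}e^{-sA}u_1|\lesssim(1+s)^{-(n+2)/4}\asymp|A^{1/2}e^{-sA}u_0|,$$
so $\Lambda$ is bounded. Integrating $S'\asymp(1+t)^p(1+S)^{-\gamma(n+2)/2}$, we obtain for all $t\ge0$
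$$\|\nabla(u_\varepsilon-u)(t)\|_{2}\lesssim\varepsilon\|\nabla u(t)\|_{2}\asymp\varepsilon(1+t)^{-\frac{(1+p)(n+2)}{4+2\gamma(n+2)}}.$$

Both theorems use the following existence result. It is new for noncoercive $A$ and $\gamma<1$; the other cases are in [3, 4].

**Theorem 3 (global existence).** *For all $\gamma>0$ and $p\in[0,1]$, problem (1.1) has a unique solution*
$$u_\varepsilon\in C^2([0,\infty);H)\cap C^1([0,\infty);D(A^{1/2}))\cap C([0,\infty);D(A)).$$
*It satisfies $f_\varepsilon>0$ and*
$$\frac{|f_\varepsilon'|}{f_\varepsilon}+a_\varepsilon\frac{|Au_\varepsilon|^2}{f_\varepsilon^2}\lesssim\frac1{1+t}.\tag{1.7}$$

### Method and results used

We compare $u_\varepsilon(t)$ with $e^{-S_\varepsilon(t)A}u_0$, which is the parabolic solution evaluated at a different time. This comparison is linear. The nonlinearity then enters only through scalar equations, so neither convexity nor $\gamma\ge1$ is needed.

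The representation $u=e^{-SA}u_0$ is due to Gobbino [6]. Comparison with the heat equation by frequency splitting is standard for linear damped waves [7, 8]. The energy $P$ in Section 3 is Ghisi's (see [3]). Separating the lowest mode, and deducing derivative estimates from the estimate on $\rho_\varepsilon$, are ideas from [1].

We use two results from [3].

**(F1)** [3, §3.3] Problem (1.1) has a unique maximal solution with $f_\varepsilon>0$, in the above regularity class, on an interval $[0,T_*)$. If $T_*<\infty$, then as $t\uparrow T_*$ either $\liminf f_\varepsilon=0$ or $\limsup(|A^{1/2}u_\varepsilon'|+|Au_\varepsilon|)=\infty$.

**(F2)** [3, Theorem 2.1] If $A$ is coercive, $\gamma>0$ and $p\in[0,1]$, then $f_\varepsilon\asymp|Au_\varepsilon|\asymp(1+t)^{-\kappa}$. By restriction to a spectral subspace, the same holds for coercive data.

Once $a_\varepsilon$ and $a$ are fixed, the equations are linear. The energy identities below are therefore justified by projecting onto $H_{[0,R]}$ and letting $R\to\infty$.

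## 2. Preliminaries

We repeatedly use
$$\eta\le\varepsilon(1+t),\qquad \eta'=\frac{p\eta}{1+t},\qquad \int_0^t\frac{\eta(s)}{(1+s)^2}ds\lesssim\varepsilon L(t),\qquad e^{-t/\varepsilon}\le\chi\le(1+t)^{-1/\varepsilon}.\tag{2.1}$$
In particular $\int_0^\infty(1+t)^n\chi\,dt\lesssim\varepsilon$ for fixed $n$.

**Lemma 4.** *Let $0\le n\le1/(2\varepsilon)$, and let $(1+t)^n\psi(t)$ be nonnegative and nondecreasing on $[0,T]$. If a scalar or $H$-valued function $z$ satisfies $|\eta z'+z|\le\psi$ there, then $|z|\le|z(0)|\chi+2\psi$.*

*Proof.* For $s\le t$ we have $\chi(s)/\chi(t)\ge((1+t)/(1+s))^{1/\varepsilon}$. Hence $\psi(s)\le\psi(t)(\chi(s)/\chi(t))^{1/2}$. Variation of constants gives
$$|z(t)|\le|z(0)|\chi(t)+\psi(t)\int_0^t\Big(\frac{\chi(t)}{\chi(s)}\Big)^{1/2}\frac{ds}{\eta(s)},$$
and the integral is at most $2$. ∎

The solution of (1.2) is $u=e^{-SA}u_0$, where
$$S'=(1+t)^p|A^{1/2}e^{-SA}u_0|^{2\gamma},\qquad S(0)=0.$$
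The last factor is a positive, bounded, locally Lipschitz function of $S\ge0$. So $S$ is an increasing $C^1$ diffeomorphism of $[0,\infty)$.

**Lemma 5.** *We have $Lf\lesssim1$ and*
$$0\le-f'\lesssim\frac f{1+t},\qquad (1+s)a(s)\lesssim(1+t)a(t)\quad\text{for }s\le t.\tag{2.2}$$
*For coercive data, $f\asymp(1+t)^{-\kappa}$. For fixed $k\ge\frac12$, we have $|A^ku|\lesssim f$ on $[1,\infty)$. Under $(R_j)$, for all $t\ge0$,*
$$|A^ju|+|A^{j+1}u|+(1+t)|A^ju'|\lesssim f,\qquad |A^je^{-SA}u_1|\lesssim\Lambda f.\tag{2.3}$$

*Proof.* Let $Q=|Au|^2/f^2$. Then $f'=-aQf$, and by Cauchy–Schwarz
$$Q'=-2af^{-4}\big(|A^{3/2}u|^2f^2-|Au|^4\big)\le0.$$
Regard $\phi=f^{-2\gamma}$ as a function of $\xi=(1+t)^{1+p}\ge1$. Its derivative is $\dot\phi=Q/\kappa$, so $\phi$ is increasing and concave. Since $\dot\phi(\xi)\le\dot\phi(1)\lesssim\phi(1)$,
$$\phi(\xi)\ge\phi(1)+(\xi-1)\dot\phi(\xi)\gtrsim\xi\dot\phi(\xi).$$
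This says $aQ\lesssim(1+t)^{-1}$. For $\xi_1\le\xi_2$ it also gives
$$\phi(\xi_2)\le\phi(\xi_1)+\xi_2\dot\phi(\xi_1)\lesssim\phi(\xi_1)\,\xi_2/\xi_1.$$
As $(1+t)a=\xi/\phi$, we obtain (2.2). For coercive data $Q\asymp1$, so $\phi\asymp\xi$.

The remaining claims are immediate on $[0,1]$. For $t\ge1$, monotonicity of $f$ and (2.2) give $S(t)-S(t/2)\gtrsim(1+t)a(t)\gtrsim1$. By the spectral theorem, for $k\ge\frac12$,
$$|A^ke^{-S(t)A}v|\lesssim\big((1+t)a(t)\big)^{1/2-k}\,|A^{1/2}e^{-S(t/2)A}v|.$$
Take $v=u_0$ and $v=u_1$, and use $f(t/2)\asymp f(t)$ and $u'=-aAu$. This proves (2.3) and the bound on $A^ku$.

Finally, $f^2\le|u_0|^2/S\lesssim(1+t)^{-1-p}f^{-2\gamma}$ for $t\ge1$. So $f$ decays at least like a power, and $Lf\lesssim1$. ∎

## 3. Proof of Theorem 3

On the interval $[0,T_*)$ given by (F1), define
$$h=-\frac{f_\varepsilon'}{f_\varepsilon}=-\frac{\langle Au_\varepsilon,u_\varepsilon'\rangle}{f_\varepsilon^2},\qquad G=\frac{|A^{1/2}u_\varepsilon'|^2}{f_\varepsilon^2}-h^2,$$
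$$P=\frac{|Au_\varepsilon|^2}{f_\varepsilon^2}+\frac{\eta G}{a_\varepsilon},\qquad X=a_\varepsilon P.$$
By Cauchy–Schwarz, $0\le\eta G<X$. Differentiation gives
$$\frac{a_\varepsilon'}{a_\varepsilon}=\frac p{1+t}-2\gamma h,\qquad \eta h'+h=\eta h^2+X-2\eta G.\tag{3.1}$$
We also have the energy identity
$$\Big(|Au_\varepsilon|^2+\frac\eta{a_\varepsilon}|A^{1/2}u_\varepsilon'|^2\Big)'=-\frac{2}{a_\varepsilon}(1-\gamma\eta h)|A^{1/2}u_\varepsilon'|^2.$$
Together with (3.1), it yields the following formula, which also appears in [3, §3.2]:
$$P'=-\frac{2G}{a_\varepsilon}\big(1-(\gamma+2)\eta h\big).$$
Consequently $W=e^{2\gamma\eta h}/X$ satisfies
$$\frac{W'}W=2\gamma X+2\gamma\eta h^2-\frac{p(1-2\gamma\eta h)}{1+t}+\frac{2G}X\big(1-(\gamma+2)\eta h-2\gamma\eta X\big).\tag{3.2}$$

Let $X_0$ bound $X(0)$ for all $\varepsilon\le1$. Put
$$K_1=\max\{4X_0,6/\gamma\},\qquad K=|h(0)|+2K_1+1.$$
Suppose that on some interval $[0,T]$
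$$|h|\le\frac K{1+t},\qquad X\le\frac K{1+t}.\tag{3.3}$$
Then $\eta|h|$ and $\eta X$ are at most $\varepsilon K$. For small $\varepsilon$, the last term of (3.2) is nonnegative and $\frac12\le XW\le2$. Hence $W'\ge\gamma-2W/(1+t)$, and so
$$(1+t)^2W\ge\frac1{2X_0}+\frac\gamma3\big((1+t)^3-1\big)\ge\frac{2(1+t)^3}{K_1}.$$
Thus $X\le K_1/(1+t)$. Since $|X-2\eta G|\le X$, Lemma 4 and (3.1) give
$$|h|\le\frac{|h(0)|+2K_1+2\varepsilon K^2}{1+t}.$$

If $2\varepsilon K^2<1$, both inequalities in (3.3) are therefore strict. They are strict at $t=0$, so by continuity they hold on $[0,T_*)$. On bounded intervals they bound $f_\varepsilon$ above and away from zero, and they bound $|Au_\varepsilon|$ and $|A^{1/2}u_\varepsilon'|$. By (F1), $T_*=\infty$. Estimate (1.7) follows from (3.3). ∎

We record three consequences:
$$|a_\varepsilon'|\lesssim\frac{a_\varepsilon}{1+t},\qquad \Big(\frac\eta{a_\varepsilon}\Big)'\le\frac1{a_\varepsilon},\qquad f_\varepsilon(t)\lesssim f_\varepsilon(s)\quad\text{for }s\le t.\tag{3.4}$$
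The first two follow from (3.1) and (3.3).

For the third, let $\psi=(a_\varepsilon/(1+t))^{1/2}f_\varepsilon$. Then $|\psi'|\lesssim\psi/(1+t)$, hence $\chi\lesssim\psi$. Also $|\eta u_\varepsilon''+u_\varepsilon'|\lesssim\psi$ by (1.7). Lemma 4 gives $|u_\varepsilon'|\lesssim\psi$. Therefore the energy $f_\varepsilon^2+(\eta/a_\varepsilon)|u_\varepsilon'|^2$ is comparable to $f_\varepsilon^2$. Its derivative is $((\eta/a_\varepsilon)'-2/a_\varepsilon)|u_\varepsilon'|^2\le0$, which proves the claim.

## 4. An estimate uniform in the frequency

For $\lambda\ge0$, let $\Phi_\lambda$ and $\Psi_\lambda$ solve
$$\eta y''+y'+\lambda a_\varepsilon y=0$$
with initial data $(1,0)$ and $(0,1)$, respectively. By linear uniqueness and the spectral theorem,
$$u_\varepsilon(t)=\Phi_A(t)u_0+\Psi_A(t)u_1.\tag{4.1}$$

**Lemma 6.** *Fix $N>0$, and let $M_\lambda(t)=\int_0^t\min\{\lambda a_\varepsilon(s),N/(1+s)\}\,ds$. For all $\lambda,t\ge0$,*
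$$|\Phi_\lambda-e^{-\lambda S_\varepsilon}|\lesssim\varepsilon(\lambda+L)e^{C\varepsilon L-M_\lambda},\qquad |\Psi_\lambda|\lesssim\varepsilon e^{C\varepsilon L-M_\lambda}.$$

*Proof.* Put $k=\lambda a_\varepsilon$, $\mu=M_\lambda'$ and $d=k-\mu\ge0$. Suppose that $\eta w''+w'+kw=F$ and $w(0)=0$. Set
$$E=\tfrac14w^2+\tfrac14(w+2\eta w')^2+\eta kw^2.$$
A direct computation gives
$$\begin{aligned}E'+2\mu E={}&-dw^2-(1-2\eta'-2\mu\eta)\,\eta (w')^2+(\eta'+2\mu\eta)ww'\\&+\big((\eta k)'+2\mu\eta k\big)w^2+F(w+2\eta w').\end{aligned}$$
By (2.1), (3.4) and $k\le d+N/(1+t)$, we have $\eta'+\mu\eta\lesssim\varepsilon$ and
$$(\eta'+2\mu\eta)|ww'|\le\tfrac12\eta (w')^2+\frac{C\eta w^2}{(1+t)^2},$$
$$(\eta k)'+2\mu\eta k\le\frac{C\eta k}{1+t}\le C\varepsilon d+\frac{C\eta}{(1+t)^2}.$$
Hence $E'+2\mu E\le C\eta(1+t)^{-2}E+2|F|\sqrt E$. Gronwall's inequality gives
$$|w(t)|\le2e^{C\varepsilon L(t)-M_\lambda(t)}\Big(\varepsilon|w'(0)|+\int_0^te^{M_\lambda}|F|\,ds\Big).\tag{4.2}$$
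Taking $w=\Psi_\lambda$ and $F=0$ proves the second estimate.

Now take $w=\Phi_\lambda-e^{-\lambda S_\varepsilon}$. Then $|w'(0)|\lesssim\lambda$ and $F=-\eta(k^2-k')e^{-\lambda S_\varepsilon}$. With $U(t)=\int_0^td(s)\,ds$,
$$e^{M_\lambda}|F|\lesssim\eta d^2e^{-U}+\eta(1+t)^{-2}.$$
The function $d=(k-N/(1+t))_+$ is locally Lipschitz. Almost everywhere,
$$|(\eta d)'|\le\frac{C\eta d}{1+t}+\frac{C\eta}{(1+t)^2}\le\tfrac12\eta d^2+\frac{C'\eta}{(1+t)^2}.$$
Since $de^{-U}=-(e^{-U})'$, integration by parts gives
$$\int_0^t\eta d^2e^{-U}ds\le\varepsilon d(0)+\frac12\int_0^t\eta d^2e^{-U}ds+C\varepsilon L(t).$$
Therefore $\int_0^te^{M_\lambda}|F|\,ds\lesssim\varepsilon(\lambda+L)$, and (4.2) proves the first estimate. ∎

## 5. Proof of Theorem 2

Define
$$\tau(t)=S^{-1}(S_\varepsilon(t)),\qquad b(t)=\Big(\frac{f_\varepsilon(t)}{f(\tau(t))}\Big)^{2\gamma}.$$
Then $u(\tau(t))=e^{-S_\varepsilon(t)A}u_0$, $\tau(0)=0$, $b(0)=1$, and
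$$\frac d{dt}(1+\tau)^{1+p}=b\,\frac d{dt}(1+t)^{1+p}.\tag{5.1}$$

Consider an interval $[0,T]$ on which $\frac12\le b\le2$ and $\varepsilon\Lambda\le\theta\le1$. The constants below do not depend on $T$ or $\theta$. By (5.1), $\frac12\le(1+\tau)/(1+t)\le2$. From (2.2), and because $|A^{1/2}e^{-SA}u_1|$ is nonincreasing, we get
$$f(\tau(t))\asymp f(t),\qquad a_\varepsilon(t)\asymp a(t),\qquad \Lambda(\tau(t))\lesssim\Lambda(t).\tag{5.2}$$
By (2.2) and (5.2), there are constants $n\ge1$ and $k_0\in(0,1]$ such that $(1+t)^nf$ is nondecreasing and
$$(1+t)a_\varepsilon(t)\ge k_0(1+s)a_\varepsilon(s)\qquad\text{for }s\le t\le T.$$
We use Lemma 6 with $N=(n+1)/k_0$.

**Step 1: the multiplier $e^{-M_\lambda}$.** Fix $t\le T$ and $\lambda\ge0$. Let $s_0$ be the first time in $[0,t]$ at which $\lambda(1+s)a_\varepsilon(s)\ge N$, and let $s_0=t$ if there is none. Then $M_\lambda(s_0)=\lambda S_\varepsilon(s_0)$, and $M_\lambda'(s)\ge(n+1)/(1+s)$ on $(s_0,t)$. Hence
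$$(1+t)^{2n+2}e^{-2M_\lambda(t)}\le(1+s_0)^{2n+2}e^{-2\lambda S_\varepsilon(s_0)}\le1+(2n+2)\int_0^t(1+s)^{2n+1}e^{-2\lambda S_\varepsilon(s)}ds.$$
Integrate this against the spectral measure of a vector $v$, and use the monotonicity of $(1+s)^nf(s)$. We obtain, for any $\Gamma\ge0$,
$$|e^{-S_\varepsilon(s)A}v|\le\Gamma f(s)\ \text{ for all }s\le t\quad\Longrightarrow\quad|e^{-M_A(t)}v|\lesssim\Gamma f(t).$$

By (2.3) and (5.2), this applies to $v=A^ju_0$ and $v=A^{j+1}u_0$ with $\Gamma\lesssim1$. It applies to $v=A^ju_1$ with $\Gamma\lesssim\Lambda(t)$. Since $\varepsilon L\le1$, Lemma 6 and (4.1) give
$$|A^j(u_\varepsilon(t)-u(\tau(t)))|\lesssim\varepsilon\Lambda(t)f(t).\tag{5.3}$$

**Step 2: the time change.** Condition $(R_1)$ implies $(R_{1/2})$, so (5.3) always holds with $j=\frac12$. It yields $|b-1|\le C\varepsilon\Lambda\le C\theta$. Fix $\theta$ with $C\theta\le\frac14$. By continuity, the assumption on $b$ then holds as long as $\varepsilon\Lambda\le\theta$.

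Integrating (5.1) and using the monotonicity of $\Lambda$, we get $|\tau(t)-t|\lesssim\varepsilon\Lambda(t)(1+t)$. By (2.2) and (2.3),
$$|A^j(u(\tau(t))-u(t))|\lesssim\varepsilon\Lambda(t)f(t).$$
Together with (5.3), this proves (1.6) when $\varepsilon\Lambda(t)\le\theta$.

**Step 3: later times.** For coercive data, (F2) and Lemma 5 give $|A^j\rho_\varepsilon|\lesssim f$. This implies (1.6) when $\varepsilon\Lambda(t)>\theta$.

For general data, $\Lambda f\le Lf+|A^{1/2}u_1|\lesssim1$. So $|A^{1/2}\rho_\varepsilon|\lesssim\varepsilon$ while $\varepsilon\Lambda\le\theta$. If $\varepsilon\Lambda(t_0)=\theta$ for some $t_0$, then $f_\varepsilon(t_0)\asymp f(t_0)\lesssim\varepsilon$. For $t\ge t_0$, (3.4) gives $|A^{1/2}\rho_\varepsilon(t)|\le f_\varepsilon(t)+f(t)\lesssim\varepsilon$. ∎

## 6. Bounded frequencies

From now on the data are coercive. By (F2) and Lemma 5,
$$f\asymp f_\varepsilon\asymp(1+t)^{-\kappa},\qquad a\asymp a_\varepsilon\asymp(1+t)^{-1}.\tag{6.1}$$

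**Lemma 7.** *Fix $\bar\lambda>0$. For $0\le\lambda\le\bar\lambda$ we have $\Phi_\lambda>0$, and $g_\lambda=-\Phi_\lambda'/\Phi_\lambda$ satisfies $|g_\lambda|\lesssim(1+t)^{-1}$. Moreover, for $0\le\lambda'\le\lambda\le\bar\lambda$:*

**(a)** $|g_\lambda-g_{\lambda'}-(\lambda-\lambda')a_\varepsilon|\lesssim(\lambda-\lambda')\big(\chi+\eta(1+t)^{-2}\big)$.

**(b)** $\Phi_\lambda/\Phi_{\lambda'}=\exp\big(-(\lambda-\lambda')(S_\varepsilon+O(\varepsilon L))\big)$.

**(c)** *$\Psi_\lambda/\Phi_\lambda=\int_0^t\chi\Phi_\lambda^{-2}ds$. This is $O(\varepsilon)$ for $t\ge0$, and equals $\varepsilon+O(\varepsilon^2)$ for $t\ge1$.*

**(d)** *For every $\xi\in[\lambda,\infty)$, $|\Phi_\xi|\le\Phi_\lambda$ and $|\Psi_\xi|\lesssim\varepsilon\Phi_\lambda$.*

Note that $\Phi_0=1$ and $g_0=0$.

*Proof.* As long as $\Phi_\lambda>0$,
$$\eta g_\lambda'+g_\lambda=\eta g_\lambda^2+\lambda a_\varepsilon,\qquad g_\lambda(0)=0.\tag{6.2}$$
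Choose $K$ with $\bar\lambda a_\varepsilon\le K/(1+t)$. While $|g_\lambda|\le3K/(1+t)$, Lemma 4 improves this bound to $(2K+18\varepsilon K^2)/(1+t)$. So the bound persists, and $\Phi_\lambda=\exp(-\int_0^tg_\lambda)$ never vanishes.

(a), (b). The difference $z=g_\lambda-g_{\lambda'}$ satisfies
$$\eta z'+z=\eta(g_\lambda+g_{\lambda'})z+(\lambda-\lambda')a_\varepsilon,\qquad z(0)=0.$$
Let $z_*=\sup_t(1+t)|z|<\infty$. Lemma 4 gives $z_*\le12K\varepsilon z_*+C(\lambda-\lambda')$, so $z_*\lesssim\lambda-\lambda'$. Therefore $\tilde z=z-(\lambda-\lambda')a_\varepsilon$ satisfies
$$|\eta\tilde z'+\tilde z|\lesssim(\lambda-\lambda')\eta(1+t)^{-2},\qquad|\tilde z(0)|\lesssim\lambda-\lambda'.$$
Lemma 4 proves (a). Integration gives (b).

(c). The Wronskian of $\Phi_\lambda$ and $\Psi_\lambda$ is $\chi$, which gives the formula. Since $|\Phi_\lambda^{-2}-1|\le(1+t)^{6K}-1$, the bounds on $\chi$ in (2.1) give $\int_0^\infty\chi|\Phi_\lambda^{-2}-1|\,ds=O(\varepsilon^2)$. They also give $\int_0^t\chi\,ds=\varepsilon+O(\varepsilon^2)$ for $t\ge1$.

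(d). By (c) we may assume $\xi>\lambda$. Both $w=\Phi_\xi/\Phi_\lambda$ and $w=\Psi_\xi/\Phi_\lambda$ solve
$$\eta w''+(1-2\eta g_\lambda)w'+(\xi-\lambda)a_\varepsilon w=0.$$
By (3.4), the energy $w^2+\eta (w')^2/((\xi-\lambda)a_\varepsilon)$ is nonincreasing. For the first quotient its initial value is $1$, so $|w|\le1$.

For the second quotient, $w(0)=0$ and $w'(0)=1$. Up to the first zero of $w'$ we have $w\ge0$, and the equation gives $w'\le\chi\Phi_\lambda^{-2}$. So $w\lesssim\varepsilon$ there, by (c). If $w'$ has a zero, the energy at the first one is $O(\varepsilon^2)$, and the bound persists afterwards. ∎

## 7. Proof of Theorem 1

Under $(H_\delta)$ the data are coercive. Put
$$y=\langle u,e_0\rangle=\alpha e^{-\nu S},\qquad y_\varepsilon=\langle u_\varepsilon,e_0\rangle=\alpha\Phi_\nu+\beta\Psi_\nu.$$
Since $\sqrt\nu\,y\le f\le f(0)e^{-\nu S}$, we have
$$e^{-\nu S}\asymp(1+t)^{-\kappa},\qquad \Lambda\lesssim L+(1+t)^{\kappa(1-\delta)_+}.\tag{7.1}$$

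Coercivity, (F2) and Lemma 5 give $|\rho_\varepsilon|\lesssim|A^j\rho_\varepsilon|\lesssim(1+t)^{-\kappa}$. So (1.3) reduces to $|A^j\rho_\varepsilon|\lesssim\varepsilon\sigma$. For $\delta<1$ this follows from Theorem 2 and (7.1).

In Steps 1–3 we assume $\delta\ge1$, and we set
$$\omega(t)=(1+t)^{-\kappa(\delta-1)}\ \text{ if }p<1,\qquad \omega(t)=1\ \text{ if }p=1.$$
The definitions give $\sigma\asymp(1+t)^{-\kappa}(\ell+\omega)$.

### Step 1: the component orthogonal to $e_0$

By Lemma 7(c) and (d), $y_\varepsilon=(\alpha+O(\varepsilon))\Phi_\nu$ and $\sqrt\nu\,y_\varepsilon\le f_\varepsilon\lesssim\Phi_\nu$. Thus
$$y_\varepsilon\asymp\Phi_\nu\asymp y\asymp(1+t)^{-\kappa}.\tag{7.2}$$
Theorem 2 gives $|y_\varepsilon/y-1|\lesssim\varepsilon L$. By (7.2), it follows that $\log\Phi_\nu=-\nu S+O(\varepsilon L)$. Using Lemma 7(b) and (7.2), we get
$$|S_\varepsilon-S|\lesssim\varepsilon L,\qquad|\Phi_\nu^{-1}-e^{\nu S}|\lesssim\varepsilon L(1+t)^\kappa.\tag{7.3}$$

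We claim that, for all $\lambda\ge\delta\nu$,
$$\Big|\frac{\Phi_\lambda}{\Phi_\nu}-e^{-(\lambda-\nu)S}\Big|\lesssim\varepsilon\lambda\omega,\qquad\frac{|\Psi_\lambda|}{\Phi_\nu}\lesssim\varepsilon\omega.\tag{7.4}$$
Fix $N=\kappa\delta+1$. By (6.1) we can fix $\bar\lambda\ge\delta\nu$ with $\bar\lambda\min\{a,a_\varepsilon\}\ge N/(1+t)$.

Suppose first that $\delta\nu\le\lambda\le\bar\lambda$, and put $x=\lambda-\nu$. Lemma 7(b) and (7.3) give
$$\Phi_\lambda/\Phi_\nu=e^{-x(S+O(\varepsilon L))}.$$
If $p<1$, this differs from $e^{-xS}$ by $O(\varepsilon e^{-xS})=O(\varepsilon\omega)$. If $p=1$, then $L\lesssim1+S$, and the difference is $O(\varepsilon x(1+S)e^{-xS/2})=O(\varepsilon)$.

Suppose next that $\lambda\ge\bar\lambda$. Then $e^{-M_\lambda}$, $e^{-\lambda S_\varepsilon}$ and $e^{-\lambda S}$ are all at most $(1+t)^{-N}$. Lemma 6 and (7.3) give
$$|\Phi_\lambda-e^{-\lambda S}|\lesssim\varepsilon\lambda Le^{C\varepsilon L}(1+t)^{-N}\lesssim\varepsilon\lambda(1+t)^{-\kappa\delta}.$$
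Dividing by $\Phi_\nu$ and using the second bound in (7.3) completes the proof of the first estimate in (7.4).

The second estimate in (7.4) follows from Lemma 7(d). For $p=1$ use $|\Psi_\lambda|\lesssim\varepsilon\Phi_\nu$. For $p<1$ use $|\Psi_\lambda|\lesssim\varepsilon\Phi_{\delta\nu}\lesssim\varepsilon\omega\Phi_\nu$.

Now write $u=y(e_0+V)$ and $u_\varepsilon=y_\varepsilon(e_0+V_\varepsilon)$. The vectors
$$V=\alpha^{-1}e^{-S(A-\nu)}v_0,\qquad V_\varepsilon=\frac{\Phi_Av_0+\Psi_Av_1}{y_\varepsilon}$$
are orthogonal to $e_0$. From (7.4), $(R_j)$ and $y_\varepsilon=(\alpha+O(\varepsilon))\Phi_\nu$, we obtain
$$|A^jV|\lesssim\omega,\qquad|A^j(V_\varepsilon-V)|\lesssim\varepsilon\omega.\tag{7.5}$$
Put $q=|A^{1/2}V|^2$ and $q_\varepsilon=|A^{1/2}V_\varepsilon|^2$. Both are bounded, and
$$|q_\varepsilon-q|\lesssim\varepsilon\omega(\sqrt q+\varepsilon\omega).\tag{7.6}$$
Since $v_0\in H_{(\nu,\infty)}$, dominated convergence gives $q(t)\to0$ as $t\to\infty$.

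### Step 2: the amplitude, and the proof of (1.3)

Let $g=-y_\varepsilon'/y_\varepsilon$. It satisfies $\eta g'+g=\eta g^2+\nu a_\varepsilon$. By Lemma 7(c) and (7.2), $g=g_\nu+O((1+t)^{2\kappa}\chi)$. Hence Lemma 7(a) gives
$$|g-\nu a_\varepsilon|\lesssim(1+t)^{-2}+\varepsilon(1+t)^{p-2},\qquad|g|\lesssim(1+t)^{-1}.\tag{7.7}$$

Set $Z=y^{-2\gamma}$ and $Z_\varepsilon=y_\varepsilon^{-2\gamma}$. Both are comparable to $(1+t)^{1+p}$, and they agree at $t=0$. We have $Z_\varepsilon'=2\gamma gZ_\varepsilon$ and $a_\varepsilon Z_\varepsilon=(1+t)^p(\nu+q_\varepsilon)^\gamma$. Therefore
$$\Big(\frac{Z_\varepsilon}{2\gamma}+\eta gZ_\varepsilon\Big)'=\nu(1+t)^p(\nu+q_\varepsilon)^\gamma+Z_\varepsilon\big((2\gamma+1)\eta g^2+\eta'g\big).$$
Similarly,
$$\frac{Z'}{2\gamma}=\nu(1+t)^p(\nu+q)^\gamma.\tag{7.8}$$
Subtracting and integrating, we find $Z_\varepsilon-Z=2\gamma(J_1+J_2)$, where
$$J_1=\nu\int_0^t(1+s)^p\big((\nu+q_\varepsilon)^\gamma-(\nu+q)^\gamma\big)ds,$$
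$$J_2=\int_0^tZ_\varepsilon\big((2\gamma+1)\eta g^2+\eta'g\big)ds-\big[\eta gZ_\varepsilon\big]_0^t.$$

Note that $(1+t)^{2p}=1+2p(B-1)$. So (7.7) gives $|J_2|\lesssim\varepsilon B$.

By (7.6), $|J_1|\lesssim\varepsilon\int_0^t(1+s)^p\omega\,ds$. If $\delta\ge\delta_*$, then $\omega\le(1+t)^{p-1}$ and this integral is at most $B$. If $\delta<\delta_*$, then $\kappa(\delta-1)<1-p$ and the integral is $O((1+t)^{1+p}\omega)$.

In both cases,
$$|Z_\varepsilon/Z-1|+|y_\varepsilon/y-1|\lesssim\varepsilon(\ell+\omega).\tag{7.9}$$
Since $\rho_\varepsilon=(y_\varepsilon-y)(e_0+V)+y_\varepsilon(V_\varepsilon-V)$, estimates (7.5) and (7.9) prove (1.3).

### Step 3: proof of (ii)

Let $\delta\ge\delta_*$. In this step, $o(1)$ denotes a bounded quantity that satisfies the bound required of $\mathcal R$ in (ii). Because $B(t)\to\infty$,
$$\int_0^t(1+s)^{2p-1}\,o(1)\,ds=B(t)\,o(1).$$

Put $Z_*=\nu^{\gamma+1}/\kappa$. By (7.8), (7.9) and $q\to0$, both $Z$ and $Z_\varepsilon$ equal $(Z_*+o(1))(1+t)^{1+p}$. Also $q_\varepsilon=o(1)$. The formula for $a_\varepsilon Z_\varepsilon$ gives $(1+t)\nu a_\varepsilon=\kappa+o(1)$. By (7.7), $(1+t)g=\kappa+o(1)$.

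Estimate (7.6) and $\omega\le(1+t)^{p-1}$ give $J_1=\varepsilon B\,o(1)$. For $J_2$ we obtain
$$J_2=\varepsilon Z_*B\big((2\gamma+1)\kappa^2+p\kappa-2p\kappa+o(1)\big),$$
where the term $-2p\kappa$ comes from the boundary term. Since $2\gamma\kappa=1+p$, the constant in parentheses equals $\kappa(\kappa+1)$. Thus
$$Z_\varepsilon/Z=1+2\gamma\varepsilon\ell\big(\kappa(\kappa+1)+o(1)\big).$$
Raising this to the power $-1/(2\gamma)$ gives (1.5), because $\varepsilon\ell=o(1)$.

### Step 4: proof of (iii)

If $\delta\ge\delta_*$, then (1.5) gives $|\rho_\varepsilon|\gtrsim\varepsilon\ell y\asymp\varepsilon\sigma$ for $t\ge T$.

Otherwise put $x_i=\langle u_i,e_1\rangle$ for $i=0,1$. By Lemma 7(c), for $t\ge1$,
$$\langle\rho_\varepsilon,e_1\rangle=\Phi_{\delta\nu}\big(x_0+\varepsilon x_1+O(\varepsilon^2)\big)-x_0e^{-\delta\nu S}.\tag{7.10}$$

**The case $1<\delta<\delta_*$.** Here $p<1$. In this case $o(\cdot)$ refers to the joint limit $t\to\infty$, $\varepsilon\to0$. For fixed $\lambda$, integrating (6.2) gives
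$$\log\Phi_\lambda=-\lambda S_\varepsilon+\eta g_\lambda-\int_0^t(\eta g_\lambda^2+\eta'g_\lambda)\,ds.$$
For each $s>0$, Lemma 7(a) and Theorem 2 show that $g_\lambda(s)\to\lambda a(s)$ as $\varepsilon\to0$. The integrand divided by $\varepsilon$ is $O((1+s)^{p-2})$, which is integrable. Also $\eta g_\lambda=o(\varepsilon)$. Hence
$$\log\Phi_\lambda=-\lambda S_\varepsilon-\varepsilon(\lambda^2I+\lambda I_1)+o(\varepsilon),$$
where $I=\int_0^\infty(1+s)^pa^2ds$ and $I_1=p\int_0^\infty(1+s)^{p-1}a\,ds$. Using this for $\lambda=\nu$ and $\lambda=\delta\nu$, we find
$$\Phi_{\delta\nu}=\Phi_\nu^\delta\big(1-\varepsilon\delta(\delta-1)\nu^2I+o(\varepsilon)\big).$$

By (7.9), $y_\varepsilon=y(1+o(\varepsilon))$. By Lemma 7(c), $y_\varepsilon=\Phi_\nu(\alpha+\varepsilon\beta+O(\varepsilon^2))$. So
$$\Phi_\nu=e^{-\nu S}\big(1-\varepsilon\beta/\alpha+o(\varepsilon)\big),\qquad \Phi_{\delta\nu}=e^{-\delta\nu S}\big(1-\varepsilon\zeta+o(\varepsilon)\big).$$
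Now (7.10) becomes
$$\langle\rho_\varepsilon,e_1\rangle=\varepsilon e^{-\delta\nu S}\big(x_1-\zeta x_0+o(1)\big).$$
Since $x_1\ne\zeta x_0$ and $e^{-\delta\nu S}\asymp\sigma$, the lower bound follows.

**The case $\delta\le1$.** Here $x_0=0$ and $x_1\ne0$, so $|\rho_\varepsilon|\gtrsim\varepsilon\Phi_{\delta\nu}$ for $t\ge1$. If $\delta=1$, we conclude by (7.2).

If $\delta<1$, Lemma 7(d) gives
$$(1+t)^{-\kappa}\asymp f_\varepsilon\lesssim\Phi_\nu+\varepsilon\Phi_{\delta\nu}.$$
At times when $\varepsilon\Phi_{\delta\nu}\ge\Phi_\nu$, we therefore have $|\rho_\varepsilon|\gtrsim(1+t)^{-\kappa}$. At the other times $\Phi_\nu\gtrsim(1+t)^{-\kappa}$, and Lemma 7(b) gives
$$|\rho_\varepsilon|\gtrsim\varepsilon e^{-C\varepsilon L}\Phi_\nu^\delta\gtrsim\varepsilon e^{-C\varepsilon L}(1+t)^{-\kappa\delta}.$$
If $\varepsilon L\le1$, the right side is comparable to $\varepsilon\sigma$. If $\varepsilon L>1$, then $p=1$, and the right side is at least a constant times
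$$L^{-1}(1+t)^{-\kappa\delta-C\varepsilon}\gtrsim(1+t)^{-\kappa}.$$
This proves (iii).

### Step 5: the derivative estimates

Let $\delta>0$ be arbitrary. We have $r_\varepsilon'(0)=0$, $\rho_\varepsilon'=r_\varepsilon'+\chi w_0$ with $w_0\in D(A^j)$, and
$$\eta r_\varepsilon''+r_\varepsilon'+a_\varepsilon A\rho_\varepsilon=F,\qquad F=-(a_\varepsilon-a)Au-\eta(a^2A^2u-a'Au).\tag{7.11}$$
By (6.1) and (1.3), $|a_\varepsilon-a|\,f\lesssim\varepsilon\sigma/(1+t)$. Also $a^2+|a'|\lesssim(1+t)^{-2}$ and $(1+t)^{p-1-\kappa}\le\sigma$. Lemma 5 therefore gives
$$|A^{j-1/2}F|\lesssim\frac{\varepsilon\sigma}{1+t}+\varepsilon|A^{j+3/2}u|\,\mathbf 1_{(0,1]}(t).\tag{7.12}$$
By the spectral theorem, $\int_0^1|A^{j+3/2}u|^2dt\lesssim|A^{j+1}u_0|^2$.

Put $z=A^{j-1/2}r_\varepsilon'$ and $E=(\eta/a_\varepsilon)|z|^2+|A^j\rho_\varepsilon|^2$. Then $E(0)=0$. By (7.11) and (3.4),
$$E'\le-\frac{|z|^2}{a_\varepsilon}+\frac{2|z|\,|A^{j-1/2}F|}{a_\varepsilon}+2\chi|A^jw_0|\,|A^j\rho_\varepsilon|.$$
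For $m\varepsilon\le\frac14$, Young's inequality and (6.1) give
$$\begin{aligned}\big((1+t)^mE\big)'+\frac{(1+t)^m|z|^2}{4a_\varepsilon}\lesssim{}&(1+t)^{m-1}|A^j\rho_\varepsilon|^2+(1+t)^{m+1}|A^{j-1/2}F|^2\\&+(1+t)^m\chi|A^j\rho_\varepsilon|.\end{aligned}$$
By (1.3), (7.12) and (2.1), the integral of the right side over $[0,t]$ is at most a constant times
$$\varepsilon^2+\varepsilon^2\int_0^t(1+s)^{m-1}\sigma(s)^2ds\lesssim\varepsilon^2(1+t)^m\sigma(t)^2.$$
The last inequality uses $m>2\kappa\bar\delta$. Since $1/a_\varepsilon\asymp1+t$, this proves (1.4).

Finally, let $j=1$. Then $|A^2u|\lesssim f$ for all $t\ge0$, so (7.11) and (1.3) give $|\eta r_\varepsilon''+r_\varepsilon'|\lesssim\varepsilon\sigma/(1+t)$. Lemma 4 yields $(1+t)|r_\varepsilon'|\lesssim\varepsilon\sigma$. This completes the proof of Theorem 1. ∎

## References

1. M. Ghisi, M. Gobbino, *Hyperbolic-parabolic singular perturbation for mildly degenerate Kirchhoff equations: decay-error estimates*, J. Differential Equations 252 (2012); arXiv:1108.3758.
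2. M. Ghisi, M. Gobbino, *Optimal decay-error estimates for the hyperbolic-parabolic singular perturbation of a degenerate nonlinear equation*, J. Differential Equations 254 (2013); arXiv:1203.0865.
3. M. Ghisi, M. Gobbino, *Mildly degenerate Kirchhoff equations with weak dissipation: global existence and time decay*, J. Differential Equations 248 (2010); arXiv:0903.2713.
4. M. Ghisi, *Hyperbolic-parabolic singular perturbation for mildly degenerate Kirchhoff equations with weak dissipation*, Adv. Differential Equations 17 (2012), 1–36; arXiv:1011.5967.
5. M. Ghisi, *Asymptotic limits for mildly degenerate Kirchhoff equations*, arXiv:1105.5358.
6. M. Gobbino, *Quasilinear degenerate parabolic equations of Kirchhoff type*, Math. Methods Appl. Sci. 22 (1999).
7. R. Chill, A. Haraux, *An optimal estimate for the time singular limit of an abstract wave equation*, Funkcial. Ekvac. 47 (2004).
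8. J. Wirth, *Wave equations with time-dependent dissipation II. Effective dissipation*, J. Differential Equations 232 (2007).

Theorem and section numbers in [1]–[4] refer to the arXiv versions.
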